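\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\F{\mathbb{F}}\def\E{\mathbb{E}}\def\K{\mathbb{K}}
\def\fM{\mathfrak{M}}\def\fF{\mathfrak{F}}
\def\cG{\mathcal{G}}\def\cO{\mathcal{O}}\def\cS{\mathcal{S}}\def\cZ{\mathcal{Z}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\U{\mathrm{U}}
\def\ri{\mathrm{i}}\def\half{\tfrac12}\def\vp{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}

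\begin{document}

\begin{center}
{\Large\bf The maximal bi-Hamiltonian hierarchy of Sutherland models with two spins
and the symplectic leaves of their second Poisson bracket}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feh\'er equipped the phase space $T^*\GL(n,\C)/(\U(n)\times\U(n))$ of the hyperbolic Sutherland
model with two spins with a second Poisson bracket, and found a bi-Hamiltonian hierarchy with
$2n$ independent Hamiltonians. We extend it to a hierarchy with $n^2+n$ independent polynomial
Hamiltonians. We prove that no further extension exists and that the Poisson pencil is
generically of Kronecker type. All symplectic leaves of the second bracket are described in
terms of congruence of sesquilinear forms. The extended hierarchy is Liouville integrable on
every leaf on which the Lax matrix is invertible. For $n\geq3$ this condition cannot be dropped,
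whatever globally smooth constants of motion are used, but the original hierarchy is
degenerately integrable on all leaves. Finally, we construct a bi-Hamiltonian structure with the
same completeness property for the two-spin models of the general linear, unitary, orthogonal
and symplectic real groups.
\end{abstract}

{\linespread{0.8}\tableofcontents}

\newpage
\section{Introduction and background}

A pair of compatible Poisson brackets produces commuting Hamiltonians by the Lenard--Magri
recursion \cite{M}. The structure is most useful when it is \emph{complete}, meaning that the
recursion supplies all the Hamiltonians needed for Liouville integrability \cite{Bol,GZ}.
Completeness does not follow from compatibility, and it is especially delicate on the singular
symplectic leaves. For spin Calogero--Sutherland systems these leaves matter, since the models
with few spin degrees of freedom live on them.

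We first recall the system to be studied. Let $G=\GL(n,\C)$, viewed as a real group with Lie
algebra $\cG$, and write the points of $\fM=T^*G$ as pairs $(g,J)\in G\times\cG$ by right
trivialization. We denote the anti-Hermitian and Hermitian parts of a matrix $X$ by $X^+$ and
$X^-$, identify scalars with scalar matrices, and put
\be
I:=g^{-1}Jg .
\label{I}\ee
If $g$ has distinct singular values, the action of $\U(n)\times\U(n)$ brings it to the form $e^q$
with $q=\diag(q_1,\dots,q_n)$, $q_1>\dots>q_n$. Then $J$ is parametrized by the momenta
$p_i=J^-_{ii}$ and the spins $\xi^l=-J^+$, $\xi^r=I^+$, and $\half\Re\tr J^2$ becomes the two-spin
Sutherland Hamiltonian \cite{FP2,KLOZ1,KLOZ2,Res}
\be
\frac12\sum_i\bigl(p_i^2-|\xi^l_{ii}|^2\bigr)+\sum_{i<j}
\frac{|\xi^l_{ij}|^2+|\xi^r_{ij}|^2+2\cosh(q_i-q_j)\,\Re(\xi^l_{ij}\overline{\xi^r_{ij}})}
{\sinh^2(q_i-q_j)} .
\label{Ham}\ee

Feh\'er \cite{Fe} showed that the canonical bracket $\{\ ,\ \}_1$ on
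$\fM/(\U(n)\times\U(n))$ is compatible with a quadratic bracket $\{\ ,\ \}_2$, and that
\be
\{\,\cdot\,,h_k\}_2=\{\,\cdot\,,h_{k+1}\}_1,\qquad
\{\,\cdot\,,\tilde h_k\}_2=\{\,\cdot\,,\tilde h_{k+1}\}_1,
\label{old}\ee
where $h_k$ and $\tilde h_k$ are the real and imaginary parts of $\frac1k\tr J^k$. For $\xi^l=0$
this reproduces the structure found in \cite{FeBH}. The quotient has dimension $2n^2+1$, while
\eqref{old} contains only $2n$ independent functions. Two further problems were left open in
\cite{Fe}. The symplectic leaves of the second bracket were not known, even for $\xi^l=0$
\cite[Section 5]{Fe}, and the construction was confined to $\GL(n,\C)$ and $\GL(n,\R)$
\cite[Remark 1.1]{Fe}.

Our starting point is that \eqref{old} remains true after the insertion of a spectral parameter.
For $X=J$ and for $X=I$ set
\be
L_X(y):=X^--\ri yX^+,\qquad H_k(X,y):=\frac1k\tr L_X(y)^k .
\label{Lax}\ee
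We show that $\{\,\cdot\,,H_k(X,y)\}_2=\{\,\cdot\,,H_{k+1}(X,y)\}_1$ for every $y$. The relations
\eqref{old} are the case $y=\ri$. The enlarged hierarchy is complete, and every infinite Lenard
chain of the pencil depends functionally on it. The main difficulty is completeness on the
singular leaves, where the spectral curves may be singular or non-reduced at every point. We
handle it by proving directly that the level sets of the Hamiltonians are isotropic.

Section 2 sets up the brackets for a class of matrix groups. Section 3 treats the enlarged
hierarchy, Section 4 the leaves of the second bracket, and Section 5 the other classical groups.
Section 6 lists what remains open. Appendix A verifies the Jacobi identity, and Appendix B proves
the algebraic lemma behind the isotropy argument.

The principal results are located as follows. Theorems \ref{Th:Lenard} and \ref{Th:max} raise the
number of independent Hamiltonians in \cite[Proposition 3.6]{Fe} from $2n$ to the optimal value
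$n^2+n$. Theorem \ref{Th:complete} gives completeness for each member of the pencil, and
Proposition \ref{Prop:sharp} shows that its invertibility hypothesis cannot be omitted. Theorems
\ref{Th:leaves} and \ref{Th:class} address the two problems quoted above.

\begin{remark}
Lax matrices of the form \eqref{Lax} appear in \cite{FP1,KLOZ1,KLOZ2}, where their invariants are
studied for the \emph{first} bracket. Liouville integrability on generic leaves of that bracket
is treated in \cite{KLOZ1,KLOZ2}, and degenerate integrability in \cite{Res}. For a single matrix
$J$, such invariants generate the commutative algebras of \cite{Bol,PY}, which come from a
different, linear pencil. Congruence of bilinear forms governs the quadratic Poisson algebras of
\cite{CM}. The form of Theorem \ref{Th:leaves} was suggested by the description of symplectic
leaves in moduli spaces of sheaves through derived restriction to an anticanonical curve
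\cite{Ra}. The passage from a quadratic to a cubic bracket follows the pattern of \cite{LP}.
\end{remark}

\section{The master system and its Poisson reduction}

Put $\langle X,Y\rangle:=\Re\tr(XY)$. In this section $G$ is a closed subgroup of $\GL(n,\C)$
whose Lie algebra $\cG$ is non-degenerate for this form and satisfies
\be
XYX\in\cG,\qquad\forall X,Y\in\cG.
\label{triple}\ee
Fix two non-degenerate Hermitian forms on $\C^n$ whose adjoint operations, $\dagger$ and
$\ddagger$, preserve $\cG$. Let $K_1,K_2$ be their isometry groups inside $G$. The gauge group
$\K:=K_1\times K_2$ acts on $\fM=G\times\cG$ by
\be
(g,J)\mapsto(\eta_1g\eta_2^{-1},\eta_1J\eta_1^{-1}),
\ee
so that $I$ \eqref{I} is conjugated by $\eta_2$. The \emph{basic case} is $G=\GL(n,\C)$ with both
adjoints equal to the usual one, denoted $*$.

For $F\in C^\infty(\fM)$ define the $\cG$-valued derivatives $a_F,x_F,l_F,r_F$ by
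\be
dF=\langle a_F,dg\,g^{-1}\rangle+\langle x_F,dJ\rangle,\qquad
l_F:=a_F+[J,x_F],\qquad r_F:=g^{-1}a_Fg.
\label{ders}\ee
The last two are the derivatives along the left and right actions of $G$. Hence
\be
l_F^\dagger=l_F,\qquad r_F^\ddagger=r_F\qquad\hbox{for }F\in C^\infty(\fM)^\K.
\label{inv}\ee
Let $\vp(z)=c_1+c_2z+c_3z^2$ be a non-zero real polynomial of one of two types:
\[
\hbox{(A) $c_3=0$, in the basic case;}\qquad\qquad\hbox{(B) $c_2=0$, for any $G$.}
\]
The operator
\be
\Pi x=\Pi_Jx:=c_1x+\frac{c_2}2(Jx+xJ)+c_3JxJ
\ee
preserves $\cG$, is symmetric, and commutes with $\ad_J$. Therefore
\be
\{F,H\}_\vp:=\langle a_F,\Pi x_H\rangle-\langle x_F,\Pi l_H\rangle
\label{PB}\ee
is an anti-symmetric, $G\times G$ invariant bi-derivation. For $\vp=1,z,z^2$ we write
$\{\ ,\ \}_1$, $\{\ ,\ \}_2$, $\{\ ,\ \}_3$. The first is the canonical bracket. On invariant
functions the second is Feh\'er's bracket, in the form displayed at the beginning of the proof of
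\cite[Theorem 3.5]{Fe}. The next statement says that \eqref{PB} is of quasi-Poisson type
\cite{AKM}.

\begin{proposition}\label{Prop:Jac}
With $\Delta:=c_2^2-4c_1c_3$, any three smooth functions satisfy
\be
\{\{F_1,F_2\}_\vp,F_3\}_\vp+\mathrm{cyclic}
=\frac\Delta4\Bigl(\langle l_{F_1},[l_{F_2},l_{F_3}]\rangle
-\langle r_{F_1},[r_{F_2},r_{F_3}]\rangle\Bigr).
\label{Jac}\ee
Consequently, $\{\ ,\ \}_\vp$ is a Poisson bracket on $C^\infty(\fM)^\K$.
\end{proposition}

The identity is proved in Appendix A. The consequence follows from \eqref{inv}, because a
commutator of self-adjoint matrices is orthogonal to all self-adjoint matrices.

The vector field $V_H=\{\,\cdot\,,H\}_\vp$ has the components
\be
\dot g=(\Pi_Jx_H)g,\qquad\dot J=-\Pi_Jl_H,\qquad\dot I=-\Pi_Ir_H.
\label{VH}\ee
If $\vp(\tau)=0$, then $\dot J$ has the form $\alpha(J-\tau)-(J-\tau)\beta$. Thus the invertibility
of $\vp(J)$ is preserved by all these flows. A function $f(J)$ has $r=0$, and a function $f(I)$ has
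$l=0$. With $df$ denoting the $\cG$-valued gradient, their vector fields are
\be
V_{f(J)}:\ \dot g=(\Pi_Jdf)g,\ \ \dot I=0;\qquad\qquad
V_{f(I)}:\ \dot g=g(\Pi_Idf),\ \ \dot J=0.
\label{coll}\ee
In particular, functions of $J$ commute with functions of $I$. The skew-adjoint part of $\Pi df$
in \eqref{coll} generates a gauge transformation, so \emph{the reduced vector field depends only
on the self-adjoint part of $\Pi df$}.

For compact $\K$ we use the following standard facts \cite{OR}. Let $m\in\fM$ have stabilizer $S$,
and let $O_m$ be the tangent space of its gauge orbit. The orbit type stratum through $m$ has
tangent space $O_m+(T_m\fM)^S$. The differentials at $m$ of the invariant functions are the
$S$-fixed covectors annihilating $O_m$, and invariant polynomials already give all of them. The
quotient of each stratum is a real-analytic Poisson manifold. By the \emph{symplectic leaves} of
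$\fM/\K$ we mean the leaves of all these manifolds. A family of functions in involution is
\emph{complete} on a leaf $\Lambda$ if its restriction has rank $\half\dim\Lambda$ on a dense open
subset of $\Lambda$.

\section{The maximal bi-Hamiltonian hierarchy}

The theorems of this section and the next concern the basic case. Let $\fF$ be the ring
generated by the coefficients of the powers of $y$ in $H_k(J,y)$ and $H_k(I,y)$, $k\geq1$. It
contains $h_k$ and $\tilde h_k$, hence also the Hamiltonian \eqref{Ham}.

\subsection{Recursion with a spectral parameter}

\begin{theorem}\label{Th:Lenard}
For $X\in\{J,I\}$, $k\geq1$ and all $y$,
\be
\{F,H_k(X,y)\}_2=\{F,H_{k+1}(X,y)\}_1,\qquad\forall F\in C^\infty(\fM)^\K.
\label{Lenard}\ee
The ring $\fF$ is commutative with respect to both brackets.
\end{theorem}

\begin{proof}
It suffices to take $y$ real. With $\zeta=1-\ri y$ we have $L:=L_X(y)=(\zeta X)^-$, so the gradient
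of $H_k(X,y)$ with respect to $X$ is $\zeta L^{k-1}$. Since $L$ is Hermitian,
\be
\half\bigl(\zeta XL^{k-1}+L^{k-1}\zeta X\bigr)^-=L^k=(\zeta L^k)^-.
\ee
By \eqref{coll}, this proves \eqref{Lenard}. If $H_k$ and $H'_k$ are any two of these chains, then
\[
\{H_{k+1},H'_m\}_1=\{H_k,H'_m\}_2=\{H_k,H'_{m+1}\}_1.
\]
Every bracket between them thus reduces to some $\{H_1,H'_j\}_1$. This vanishes, since the flow of
$H_1$ under the first bracket is $\dot g=\zeta g$, which fixes $J$ and $I$.
\end{proof}

In the gauge $g=e^q$, let $R(q)$ act as $\coth\ad_q$ on off-diagonal matrices and as zero on
diagonal ones. After adding the gauge transformation that keeps $g$ positive and diagonal, the
flows \eqref{Lenard} for $X=J$ and for $X=I$ read, respectively,
\be
\dot q_j=(L^k)_{jj},\ \ \dot J=[(R(q)+1)L^k,J]
\qquad\hbox{and}\qquad
\dot q_j=(L^k)_{jj},\ \ \dot I=[(R(q)-1)L^k,I].
\ee

\subsection{Completeness on the symplectic leaves}

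The two lemmas below cover both types of $\vp$, since they are needed again in Section 5.

\begin{lemma}\label{Lem:skew}
Let $J,l,a,u,w$ be square matrices over a field containing $\C$, with $\vp(J)$ invertible. If
$[u,J]=-\Pi_Jl$ and $[w,J]=-\Pi_Ja$, then $\tr(lw+au)=0$.
\end{lemma}

\begin{proof}
Up to scale, $\vp$ is $1$, $z^2$, $z+t$, or $z^2-t^2$ with $t\in\C^*$. In the first two cases put
$C=J$ or $C=J^{-1}$. Then $[u,C]=\mp l$ and $[w,C]=\mp a$, and the claim follows from the cyclicity
of the trace. In the other two put $C=J+t$ or $C=(J+t)(J-t)^{-1}$. Then $C$ is invertible and
$[u,C]=\epsilon(lC+Cl)$, with $\epsilon=-\half$ or $\epsilon=t$. This means that
$C^{-1}(u-\epsilon l)C=u+\epsilon l$, and the same holds for $(w,a)$. Hence
$\tr(u-\epsilon l)(w-\epsilon a)=\tr(u+\epsilon l)(w+\epsilon a)$, as required.
\end{proof}

Let $\F\supset\C$ be a field with two $\C$-linear derivations $\delta_1,\delta_2$. Elements killed
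by both are called \emph{constant}. A matrix $X$ over $\F$ is called \emph{isospectral} if its
characteristic polynomial has constant coefficients. Elements algebraic over the constants are
constant, so the rational canonical form $X_0$ of such a matrix is constant. Writing
$X=\Psi X_0\Psi^{-1}$, we get
\be
\delta_iX=[M_i,X]\quad\hbox{with}\quad M_i=\delta_i\Psi\,\Psi^{-1}.
\label{iso}\ee
For pairs of matrices $\alpha=(\alpha_1,\alpha_2)$ and $\beta=(\beta_1,\beta_2)$ set
\be
\alpha\wedge\beta:=\tr(\alpha_1\beta_2-\alpha_2\beta_1).
\ee
The following key lemma is proved in Appendix B.

\begin{lemma}\label{Lem:key}
Suppose that matrices over $\F$ satisfy
\be
\delta_iJ=-\Pi_Jl_i=[u_i,J],\qquad\delta_iJ'=-\Pi_{J'}l_i=[u'_i,J'],\qquad i=1,2,
\ee
and that $\vp(J)$ and $\vp(J')$ are invertible. Assume one of the following:
\begin{itemize}
\item[\rm(A)] $c_3=0$, and $\det(\lambda+yJ+zJ')$ has constant coefficients;
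\item[\rm(B)] $c_2=0$, and $\det(\lambda+y(J-J')+zJJ')$ has constant coefficients.
\end{itemize}
Then $l\wedge u=l\wedge u'$.
\end{lemma}

\begin{theorem}\label{Th:complete}
The ring $\fF$ is complete on every symplectic leaf of $c_1\{\ ,\ \}_1+c_2\{\ ,\ \}_2$ on which
$c_1+c_2J$ is invertible. The orbit type and the dimension of the leaf are arbitrary.
\end{theorem}

\begin{proof}
Let $\Lambda$ be such a leaf. By analyticity, $\fF|_\Lambda$ has its maximal rank $\rho$ on a dense
open set, and $\rho\leq\half\dim\Lambda$ by Theorem \ref{Th:Lenard}. Let $Y$ be a small piece of a
level set in that open set. It is an analytic submanifold of codimension $\rho$, so it is enough to
prove that $Y$ is isotropic.

Take two germs of analytic vector fields on $Y$. They lift to vector fields
$\delta_i=\sum_bf_{ib}V_{F_b}$ on the preimage $\tilde Y\subset\fM$, with invariant polynomials
$F_b$ and real-analytic germs $f_{ib}$. Let $a_i,x_i,l_i,r_i$ be the same combinations of the
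derivatives \eqref{ders}. Up to sign, the value of the symplectic form on the two vector fields is
\be
B=\langle\Pi a_1,x_2\rangle-\langle x_1,\Pi l_2\rangle.
\ee
Let $\F$ be the field of fractions of the complex-valued real-analytic germs at the chosen point
of $\tilde Y$. The $\delta_i$ are derivations of $\F$ commuting with complex conjugation. Since
$\fF$ is constant on $\tilde Y$, so are $\det(\lambda+yJ+zJ^*)$ and $\det(\lambda+yI+zI^*)$. By
\eqref{VH} and \eqref{iso}, there are matrices $u_i,w_i$ over $\F$ with
\[
\delta_iJ=-\Pi_Jl_i=[u_i,J],\qquad\delta_iI=-\Pi_Ir_i=[w_i,I].
\]
Put $\hat w_i=gw_ig^{-1}$, so that $-\Pi_Ja_i=[\hat w_i,J]$. Using $[J,x_i]=l_i-a_i$, we find
\be
B=\langle u_2,l_1-a_1\rangle-\langle\hat w_1,l_2-a_2\rangle
=\langle l_1,u_2\rangle+\langle r_2,w_1\rangle
=\half\Re(l\wedge u-r\wedge w),
\ee
where the last two equalities follow from Lemma \ref{Lem:skew}.

Since $l_i^*=l_i$, Lemma \ref{Lem:key} applies with $J'=J^*$ and $u'_i=-u_i^*$. It gives
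$l\wedge u=-\overline{l\wedge u}$, that is, $\Re(l\wedge u)=0$. The same argument for $I$ gives
$\Re(r\wedge w)=0$. Thus $B=0$.
\end{proof}

\subsection{Maximality and the type of the pencil}

\begin{theorem}\label{Th:max}
The following hold on a dense open subset of the principal stratum of $\fM/\K$.
\begin{itemize}
\item[\rm(i)] The ring $\fF$ has rank $n^2+n$.
\item[\rm(ii)] Let $F_1,F_2,\dots$ be smooth functions on a common open subset, satisfying
$\{\,\cdot\,,F_m\}_2=\{\,\cdot\,,F_{m+1}\}_1$ for all $m\geq1$. Then each $F_m$ is locally a
function of elements of $\fF$.
\item[\rm(iii)] The pencil has no Jordan blocks. It has $2n-1$ Kronecker blocks, of sizes
\[
3,5,\dots,2n+1\qquad\hbox{and}\qquad1,3,\dots,2n-3.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) The principal stabilizer is the scalar $\U(1)$, so the stratum has dimension $2n^2+1$. On its
preimage in $\fM$, the moment map $(J^+,-I^+)$ of the first bracket is a submersion into the
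hyperplane $\tr J^+=\tr I^+$. Where $J^+$ and $I^+$ have simple spectra, the leaves of the first
bracket therefore have codimension $2n-1$. They are cut out by the spectral invariants of $J^+$ and
$I^+$, which belong to $\fF$. Theorem \ref{Th:complete} gives the rank
$(2n-1)+(n^2-n+1)=n^2+n$. It also shows that the differentials of $\fF$ generically span a maximal
isotropic subspace for the first Poisson tensor.

(ii) By the last statement, it suffices to prove that $\{F_m,\fF\}_1=0$. The two recursions give
\[
\{F_m,H_k(X,y)\}_1=\{F_{m+k-1},H_1(X,y)\}_1 .
\]
The right-hand side is independent of $y$, since $\dot g=(1-\ri y)g$ is gauge equivalent to
$\dot g=g$. So $F_m$ commutes with $H_k(X,y)-H_k(X,0)$, and in particular with
\[
\partial_yH_k(X,0)=\sum_i\lambda_i^{k-1}b_i .
\]
Here $\lambda_i$ are the eigenvalues of $X^-$, and $b_i$ are the diagonal entries of $-\ri X^+$ in an
orthonormal eigenbasis of $X^-$. For $k=1,\dots,2n$, the Jacobian of these functions with respect
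to $(\lambda,b)$ is $\pm\prod_ib_i\prod_{i<j}(\lambda_i-\lambda_j)^4$, which is generically non-zero.
Hence $F_m$ commutes with the $\lambda_i$, and thus with $H_k(X,0)$.

(iii) Expand
\[
\det(t+L_J(y))=\sum_{j=0}^ny^jP_j(t),\qquad\det(t+L_I(y))=\sum_{j=0}^ny^jQ_j(t),
\]
where $P_j$ and $Q_j$ have degree $n-j$ in $t$. For $\vp=z+t$, formula \eqref{VH} shows that the
logarithmic derivatives of these determinants along $V_H$ are $-\tr l_H$ and $-\tr r_H$. These are
equal by \eqref{ders}. Therefore
\be
P_j(t)/P_n\quad(0\leq j\leq n-1),\qquad Q_j(t)/P_n\quad(2\leq j\leq n)
\label{Cas}\ee
are Casimirs of $\{\ ,\ \}_2+t\{\ ,\ \}_1$. As polynomials in $t$, they have $n^2+n$ coefficients
altogether. One of these is $1/P_n$, and $Q_0,Q_1$ are recovered from the real and imaginary parts
of $\det(t+J)=\det(t+I)$. So the coefficients generate the field of fractions of $\fF$, and by (i)
they are generically independent.

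The generic corank of the pencil is then at least $2n-1$, and it is at most the corank $2n-1$ of
the first bracket. By the Jordan--Kronecker normal form (see \cite{GZ}), a pencil with Kronecker
blocks of sizes $2d_i+1$ has the generic kernel bundle $\bigoplus_i\cO(-d_i)$ over $\C\mathbb P^1$.
The differentials of \eqref{Cas} are independent for every complex $t$, and so are their leading
coefficients. Hence the $d_i$ are the degrees of \eqref{Cas}, namely $1,\dots,n$ and $0,\dots,n-2$.
The corresponding sizes add up to $2n^2+1$, leaving no room for Jordan blocks.
\end{proof}

\section{Symplectic leaves of the second Poisson bracket}

\subsection{Description of all leaves}

Since $Jg=gI$, the matrix $g$ identifies the kernels of $I$ and $J$, as well as their cokernels.
Call $(g,J)$ and $(g',J')$ \emph{congruent} if there exist $A,B\in G$ such that
\be
J'=AJA^*,\qquad I'=BIB^*,
\label{cong1}\ee
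\be
\bigl(A^*g'(B^*)^{-1}-g\bigr)\ker I=0,\qquad\im\bigl(A^{-1}g'B-g\bigr)\subset\im J.
\label{cong2}\ee
In other words, $J$ and $I$ are regarded as sesquilinear forms, and the congruences have to respect
the identifications of kernels and cokernels. For invertible $J$ the conditions \eqref{cong2} are
empty. For $J=0$ they force $g$ and $g'$ to have the same singular values.

\begin{theorem}\label{Th:leaves}
The symplectic leaves of $\{\ ,\ \}_2$ are the connected components of the intersections of the
congruence classes with the orbit type strata of $\fM/\K$.
\end{theorem}

\begin{proof}
We first realize congruence by a group action. Let $\Gamma=(G\times G)\ltimes\cG$ act on quadruples
$(J,I,g_1,g_2)\in\cG^4$, the elements $(A,B)\in G\times G$ and $T\in\cG$ sending a quadruple to
\[
\bigl(AJA^*,\,BIB^*,\,(A^*)^{-1}g_1B^*,\,Ag_2B^{-1}\bigr)
\qquad\hbox{and}\qquad(J,\,I,\,g_1+TI,\,g_2+JT).
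\]
The action preserves the equation $Jg_1=g_2I$. Embed $\fM$ by $j(g,J)=(J,I,g,g)$. Two points are
congruent precisely when their images lie in one $\Gamma$-orbit. Indeed, the two differences
$d_1,d_2$ in \eqref{cong2} satisfy $Jd_1=d_2I$. If \eqref{cong2} holds, then $TI=d_1$ defines $T$ on
$\im I$, where it obeys $JT=d_2$, and $T$ can be chosen on a complement so that $JT=d_2$ there as
well. The converse is immediate.

Fix a $\Gamma$-orbit $\cO$ and a point $m$ with $j(m)\in\cO$. As an orbit of a real algebraic group,
$\cO$ is a semi-algebraic submanifold. Modulo gauge directions, $T_{j(m)}\cO$ consists of the vectors
\be
\begin{aligned}
\dot J&=-\half(lJ+Jl),&\qquad\dot g_1&=\half(lg-gr)+TI,\\
\dot I&=-\half(rI+Ir),&\qquad\dot g_2&=-\half(lg-gr)+JT,
\end{aligned}
\label{TO}\ee
with $l,r$ Hermitian and $T$ arbitrary. Such a vector is tangent to $j(\fM)$ exactly when
\be
\dot g_1-\dot g_2=lg-gr-JT+TI
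\label{diff}\ee
vanishes. With $T=xg$, this condition reads $l=grg^{-1}+[J,x]$. By \eqref{ders}, its solutions are
the covectors annihilating $O_m$, and then \eqref{TO} coincides with \eqref{VH}. Denoting the
bivector of $\{\ ,\ \}_2$ by $\pi$, we conclude that
\be
D_m:=\{v\in T_m\fM\mid j_*v\in T\cO\}=O_m+\pi^\sharp(O_m^0).
\label{D}\ee
For invariant $H$, we also see that $j_*V_H$ is generated by a smooth $\mathrm{Lie}(\Gamma)$-valued
function on $\fM$. Its integral curves stay in $\Gamma$-orbits, so each leaf lies in one of the sets
described in the theorem.

For the converse, let $\cZ$ be the intersection of $j^{-1}(\cO)$ with an orbit type stratum. The
orthogonal complement of the set of all matrices \eqref{diff} is
\[
\{z\in\cG\mid gz\hbox{ and }zg\hbox{ are anti-Hermitian},\ zJ=Iz\}.
\]
The map $z\mapsto(gz,zg)$ identifies it with the Lie algebra of the stabilizer $S$ of $m$. Hence
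\[
\dim D_m=\dim\cO-2n^2+\dim S
\]
is constant on $\cZ$, and the $D_m$ form a continuous $\K$-equivariant vector bundle over $\cZ$.
The intersection of $D_m$ with the tangent space of the stratum is $O_m+D_m^S$. Averaging
\eqref{D} over $S$ shows that this intersection projects onto the tangent space of the leaf
through $[m]$. The leaf thus has dimension $\dim(D_m/O_m)^S$. This is locally constant on $\cZ$:
nearby points acquire the stabilizer $S$ after a small gauge transformation, and the dimension is
then the trace of a continuous family of averaging projectors.

The set $\cZ$ is semi-algebraic. So any two points of a connected component are joined by a
continuous path in $\cZ$ that is $C^1$ off a finite set \cite{BCR}. Its projection is tangent to the
leaves, and the Poisson rank is constant along it. In a Weinstein splitting chart centred on the
path, the transverse Poisson structure therefore vanishes along the path, and the transverse
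coordinates have zero derivative off a finite set. Hence the path stays in one leaf. Since $\K$ is
connected, the components of $\cZ$ correspond to those of $\cZ/\K$, and the proof is finished.
\end{proof}

The same proof applies to the open semi-algebraic set where $g$ has distinct singular values.
Hermiticity of $J$ is preserved by congruence, so we obtain in particular all leaves of the one-spin
bracket of \cite[Theorem 4.3]{Fe}. For invertible $J$ the answer is as follows.

\begin{corollary}
In the gauge $g=e^q$, the leaves of $\{\ ,\ \}_2$ with invertible $J$ are the connected components of
the sets obtained by fixing the orbit type and the $*$-congruence classes of $J$ and $e^{-q}Je^q$.
For the one-spin model, the class of $J$ is given by its signature.
\end{corollary}

The $*$-congruence classes are listed explicitly in \cite{HS}. The leaves of
$\{\ ,\ \}_2+t\{\ ,\ \}_1$ are obtained by replacing $J$ with $J+t$.

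\subsection{Leaves with singular Lax matrix}

It is natural to ask whether Theorem \ref{Th:complete} holds on all leaves. It does not, and no other
choice of global Hamiltonians repairs this.

\begin{proposition}\label{Prop:sharp}
The second bracket has a leaf of dimension $2n$ on which the elements of $C^\infty(\fM)^\K$ that
commute with all $h_k,\tilde h_k$ have rank at most $2$. For $n\geq3$, no family of such functions
is complete on this leaf.
\end{proposition}

\begin{proof}
Take the leaf through $(e^q,vv^*)$, where the $q_i$ are distinct and $v\in\C^n$ has no zero
component. By Theorem \ref{Th:leaves}, $J$ is non-negative Hermitian of rank one on the leaf. Near
the given point, such pairs are parametrized modulo gauge by the $2n$ functions $q_i,J_{ii}$.
Formula \eqref{VH} gives $\{q_i,q_j\}_2=0$ and $\{q_i,J_{jj}\}_2=\delta_{ij}J_{jj}$, so the leaf has
dimension $2n$.

Let $F$ commute with all $h_k,\tilde h_k$. Their flows generate the maps $(g,J)\mapsto(zg,J)$ with
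$z\in\exp(J\C[J])$. If $J$ is invertible with simple spectrum, this group is the whole centralizer
of $J$. If $J$ and $z\in G$ are any commuting diagonalizable matrices, then $J$ is a limit of
invertible matrices with simple spectrum commuting with $z$, whence $F(zg,J)=F(g,J)$. For
diagonalizable $J$, such $z$ are dense in the centralizer. On our leaf $F$ therefore depends only
on the unitary conjugacy classes of $J$ and $I$. These rank one matrices are determined up to
unitary conjugation by the two real numbers $\tr J=\tr I$ and $\tr II^*$.
\end{proof}

Integrability is restored if the constants of motion are allowed to depend on the leaf.

\begin{proposition}
Let $\Lambda$ be any leaf of $\{\ ,\ \}_2$, and let $\rho$ be the generic rank of the functions
$h_k,\tilde h_k$ on it. On a dense open subset of $\Lambda$ they have $\dim\Lambda-\rho$ independent
joint constants of motion, rational in the real coordinates of $(g,J)$.
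\end{proposition}

\begin{proof}
The group $\exp(J\C[J])$ consists of the invertible elements of $1+J\C[J]$. The orbit of $g$ under
the flows is thus the intersection of $G$ with the affine space $g+J\C[J]g$. Let $P$ be the
orthogonal projector onto $J\C[J]g$ for the scalar product $\tr XY^*$. On the dense open part of the
preimage of $\Lambda$ where $\dim J\C[J]$ is maximal, the map
\[
(g,J)\mapsto(J,\,P,\,g-Pg)
\]
is rational and $\K$-equivariant, and its fibres are the orbits of the flows. Its target is a linear
representation of the compact group $\K$, where finitely many invariant polynomials separate the
orbits. Their pull-backs have the orbits of the reduced flows as joint level sets. These orbits
generically have dimension $\rho$, which proves the claim.
\end{proof}

\section{Two-spin models of the classical groups}

We return to the general setting of Section 2. With both adjoints equal to $*$, it includes the
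standard realizations of
\be
\begin{gathered}
\GL(m,\R),\quad\GL(m,\C),\quad\GL(m,\mathbb H),\quad\U(p,q),\quad\mathrm O(p,q),\quad\mathrm{Sp}(p,q),\\
\mathrm{Sp}(2m,\R),\quad\mathrm O^*(2m),\quad\mathrm O(m,\C),\quad\mathrm{Sp}(2m,\C),
\end{gathered}
\label{list}\ee
with $K_1=K_2$ maximal compact. Indeed, their Lie algebras are stable under $*$, hence
non-degenerate. They are defined by equations $\theta(X)=X$ and $\tau(X)=-X$, where $\theta$ is an
automorphism and $\tau$ an anti-automorphism of the matrix algebra over $\R$, and this implies
\eqref{triple}. The reductions of $h_2$ are the hyperbolic two-spin Sutherland Hamiltonians of
\cite{FP2}. With indefinite diagonal Hermitian forms, the setting also includes the compact unitary,
orthogonal and symplectic groups with any two subgroups of block-diagonal matrices having two
blocks. These give trigonometric models.

The anti-commutator need not preserve $\cG$, so we use the cubic bracket and a different Lax matrix:
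\be
N(y):=JJ^\dagger+\ri y(J-J^\dagger),\qquad E_k(J,y):=\frac1{2k}\tr N(y)^k.
\ee
Define $E_k(I,y)$ in the same way with $\ddagger$. Let $\fF'$ be the ring generated by all $h_k$,
$\tilde h_k$ and the coefficients of $E_k(J,y)$ and $E_k(I,y)$.

\begin{theorem}\label{Th:class}
For every triple $(G,K_1,K_2)$ as in Section 2, $\{\ ,\ \}_1$ and $\{\ ,\ \}_3$ are compatible
Poisson brackets on $C^\infty(\fM)^\K$. For $k\geq1$ and $X\in\{J,I\}$ they satisfy
\be
\begin{gathered}
\{\,\cdot\,,h_k\}_3=\{\,\cdot\,,h_{k+2}\}_1,\qquad
\{\,\cdot\,,\tilde h_k\}_3=\{\,\cdot\,,\tilde h_{k+2}\}_1,\\
\{\,\cdot\,,E_k(X,y)\}_3=\{\,\cdot\,,E_{k+1}(X,y)\}_1,
\end{gathered}
\label{Lenard3}\ee
and $\fF'$ is commutative for both. If $K_1$ and $K_2$ are compact, then $\fF'$ is complete on every
symplectic leaf of $c_1\{\ ,\ \}_1+c_3\{\ ,\ \}_3$ on which $c_1+c_3J^2$ is invertible.
\end{theorem}

\begin{proof}
Compatibility follows from Proposition \ref{Prop:Jac}, since \eqref{PB} is linear in $\vp$. The
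orthogonal projection of the full matrix algebra onto $\cG$ commutes with $\Pi_J$, $\dagger$ and
$\ddagger$, because these are symmetric operators preserving $\cG$. We may therefore compute
gradients in the full matrix algebra and project at the end.

The gradients of $h_k$ and $\tilde h_k$ are $J^{k-1}$ and $-\ri J^{k-1}$, which gives the first line
of \eqref{Lenard3}. For real $y$ the matrix $N=N(y)$ is self-adjoint, and the gradient of $E_k(J,y)$
is $x_k=(J^\dagger+\ri y)N^{k-1}$. Then
\be
Jx_kJ=N^kJ+\ri yJ^\dagger N^{k-1}J,\qquad x_{k+1}=J^\dagger N^k+\ri yN^k .
\ee
Both have the self-adjoint part $\half(N^kJ+J^\dagger N^k)$. By \eqref{coll}, the second line of
\eqref{Lenard3} follows for $X=J$. The case $X=I$ is identical.

Under the first bracket, $E_1(X,y)$ generates the same reduced flow as $h_2$, and the flow of $h_2$
fixes $J$ and $I$. So the $E_k$ commute by the argument of Theorem \ref{Th:Lenard}. The $h_k$ and
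$\tilde h_k$ are functions of $J$ alone and also of $I$ alone, hence commute with all functions of
$J$ and $I$.

On a level set of $\fF'$, the characteristic polynomial of $J$ is constant, and so are
$\det(\lambda+y(J-J^\dagger)+zJJ^\dagger)$ and its analogue for $I$. The proof of Theorem
\ref{Th:complete} now applies, with $\dagger$ and $\ddagger$ in place of $*$ and with case (B) of Lemma
\ref{Lem:key}.
\end{proof}

\begin{remark}
For the groups \eqref{list}, the Sutherland flow itself satisfies
$\{\,\cdot\,,h_2\}_1=\{\,\cdot\,,h_0\}_3$ on a dense open set, where $h_0=\log|\det J|$ has the gradient
$J^{-1}$. For the orthogonal groups of odd size, one omits the zero eigenvalue from the determinant
and inverts $J$ on its image.
\end{remark}

\section{Conclusion}

The Poisson pencil of \cite{Fe} accounts for the Liouville integrability of the two-spin Sutherland
model: its infinite Lenard chains contain exactly $n^2+n$ independent functions. We described all
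leaves of the second bracket, proved completeness on those with invertible Lax matrix, and
constructed a complete pencil for each group in \eqref{list}.

Some questions remain. We have not counted the connected components in Theorem \ref{Th:leaves}. We
have not decided on which leaves with singular $J$ the ring $\fF$ is still complete, or whether it
can be completed by algebraic functions on the others. Finally, our construction rests on
\eqref{triple} and gives no second bracket for the exceptional groups.

\appendix
\section{Proof of Proposition \ref{Prop:Jac}}

Let $\Pi'_v$ be the derivative of $\Pi_J$ with respect to $J$ in the direction $v$. It is the
symmetric operator
\[
\Pi'_vx=\frac{c_2}2(vx+xv)+c_3(vxJ+Jxv).
\]
Multiplying out, one finds
\be
\Pi'_{\Pi b}a-\Pi'_{\Pi a}b=\frac\Delta4[[a,b],J],\qquad
\Pi'_{[u,J]}x=[u,\Pi x]-\Pi[u,x].
\label{A1}\ee
Both sides of \eqref{Jac} are alternating tri-derivations. We test them on functions $f$ of $g$ and on
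$J_x=\langle J,x\rangle$, $I_x=\langle I,x\rangle$, $x\in\cG$. The relevant brackets are
\[
\{f,f'\}_\vp=0,\quad\{f,J_x\}_\vp=\langle a_f,\Pi x\rangle,\quad
\{J_x,J_v\}_\vp=\langle\Pi[J,x],v\rangle,\quad\{J_x,I_v\}_\vp=0.
\]
For three functions of $g$ both sides vanish. For $(f,f',J_x)$, put $a=a_f$ and $b=a_{f'}$. By
\eqref{VH}, the left-hand side is
\[
\langle\Pi'_{\Pi b}a-\Pi'_{\Pi a}b,x\rangle=\frac\Delta4\langle[a,b],[J,x]\rangle,
\]
as claimed. For $(f,J_x,J_v)$, put $a=a_f$ and $b=[J,x]$. The left-hand side is
\[
\bigl\langle a,[\Pi x,\Pi v]+\Pi'_{[\Pi v,J]}x\bigr\rangle-\bigl\langle[\Pi a,x],\Pi v\bigr\rangle
+\bigl\langle\Pi'_{\Pi b}a-\Pi'_{\Pi a}b,v\bigr\rangle .
\]
By \eqref{A1}, the first two terms cancel and the third equals $\frac\Delta4\langle[a,b],[J,v]\rangle$.
So \eqref{Jac} holds whenever one argument depends only on $g$. For two functions of $J$ and one of
$I$, both sides vanish. Since $(g,I)$ are also coordinates on $\fM$, the remaining case of three
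functions of $J$ follows. \qed

\section{Proof of Lemma \ref{Lem:key}}

We attach to a Lax matrix a rational function of the spectral parameter and prove that it has no
poles. The use of such functions follows Krichever and Phong \cite{KP}, and the triangularization in
Lemma \ref{Lem:reg} is borrowed from Ginzburg's treatment of the global nilpotent cone \cite{Gi}.
Possible poles at the zeros of the determinant are excluded by means of Steinberg's presentation
of $\SL_m$.

Let $\E\supset\C$ be a field with two $\C$-linear derivations. We suppress the index $i=1,2$. If
$L\in\GL_n(\E)$ and $\delta L=\alpha L-L\beta$, put
\[
W(L;\alpha,\beta):=L^{-1}\alpha L\wedge\beta .
\]
If also $\delta L=\alpha'L-L\beta'$, then $(\alpha'-\alpha)L=L(\beta'-\beta)$, whence
\be
W(L;\alpha',\beta')-W(L;\alpha,\beta)=\alpha\wedge\alpha'-\beta\wedge\beta'.
\label{B1}\ee
For isospectral $L$, with $\delta L=[M,L]$, it follows that
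\[
\omega(L):=W(L;M,M)=L^{-1}\delta L\wedge M
\]
is independent of the choice of $M$. Up to a factor, this is the two-form on conjugacy classes from
\cite{AMM}. Again by \eqref{B1},
\be
\chi(L;\alpha,\beta):=\omega(L)-W(L;\alpha,\beta)=(\alpha-\beta)\wedge M.
\label{B2}\ee
For any isospectral $N$, with $\delta N=[M,N]$, put $\Omega(N):=\delta N\wedge M$. This is the
derivative of $\omega(1+\epsilon N)$ at $\epsilon=0$.

The formula $\gamma(X,Y):=X^{-1}\delta X\wedge\delta Y\,Y^{-1}$ defines a group cocycle, so
$\GL_n(\E)\times\E$ is a group under
\[
(X,a)(Y,b)=(XY,\,a+b+\gamma(X,Y)).
\]
Write $\hat X=(X,0)$; its inverse is $(X^{-1},0)$. If $L=UDV^{-1}$ with $D$ constant, then
\be
\hat U\hat D\hat V^{-1}=\bigl(L,\,-W(L;\delta U\,U^{-1},\delta V\,V^{-1})\bigr).
\label{B3}\ee
For $U=V$ the right-hand side is $(L,-\omega(L))$. If $\delta X=\alpha X-X\mu$ and
$\delta Y=\mu Y-Y\beta$, then substitution into $\gamma$ gives
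\be
W(XY;\alpha,\beta)=W(X;\alpha,\mu)+W(Y;\mu,\beta)-\gamma(X,Y).
\label{B4}\ee

Derivations extend to algebraic closures, so we may assume that $\F$ is algebraically closed. We
extend them to $\F(y)$ by $\delta y=0$.

\begin{lemma}\label{Lem:reg}
Let $N(y)$ be an isospectral matrix with entries in $\F[y]$, and let $y_0\in\F$.
\begin{itemize}
\item[\rm(i)] If $N(y_0)$ is invertible, then $\omega(N(y))$ has no pole at $y_0$. If in addition
$y_0$ is constant, its value there is $\omega(N(y_0))$.
\item[\rm(ii)] The same holds for $\Omega$, without the invertibility assumption. Moreover,
\[
\omega(1+yN(y))=y\,\Omega(N(0))+O(y^2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Over any $\E$, let $\mathcal T$ be the group of invertible upper triangular matrices with constant
diagonal. We claim that $\omega(T)=0$ for $T\in\mathcal T$. On upper triangular matrices $\gamma$
depends only on the diagonal parts. Hence $\hat b\hat T\hat b^{-1}=\widehat{bTb^{-1}}$ for $b$ upper
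triangular and $T\in\mathcal T$. The same equality holds for constant $b$ and arbitrary $T$. Write
$T=\Psi D\Psi^{-1}$ with $D\in\mathcal T$ a constant Jordan matrix, and take a Bruhat decomposition
$\Psi=b_1wb_2$ with $w$ a permutation matrix. Since $wb_2Db_2^{-1}w^{-1}=b_1^{-1}Tb_1\in\mathcal T$, the
three conjugations can be performed in turn. They give $\hat\Psi\hat D\hat\Psi^{-1}=\hat T$, and the
claim follows from \eqref{B3}. Conjugating once more, we obtain
\be
\omega(UTU^{-1})=-\gamma(U,T)-\gamma(UT,U^{-1}),\qquad T\in\mathcal T.
\label{B5}\ee

By the Newton--Puiseux theorem, the eigenvalues of $N(y)$ lie in $\F[[s]]$, where $s^e=y-y_0$ for some
$e$. If $y_0$ is constant, extend the derivations to $\F[[s]]$ by $\delta s=0$. Otherwise $y_0$ is not
a root of the discriminant of the square-free part of the characteristic polynomial, because that
discriminant has constant coefficients. Then we take $e=1$ and $\delta s=-\delta y_0$. In both cases
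the derivations preserve $\F[[s]]$ and kill the eigenvalues.

Since $\F[[s]]$ is a principal ideal domain, an $N$-stable complete flag over its field of fractions
has an adapted basis of $\F[[s]]^n$. Thus $N=UTU^{-1}$ with $U,T\in\GL_n(\F[[s]])$ and
$T\in\mathcal T$. By \eqref{B5}, $\omega(N)\in\F[[s]]$. For constant $y_0$, evaluation at $s=0$
commutes with the derivations, and \eqref{B5} over $\F$ identifies the value. This proves (i).

The expression $\det(1+\epsilon N)\,\omega(1+\epsilon N)$ is a polynomial in $\epsilon$ of degree at most
$n$, of the form $\epsilon\,\Omega(N)+O(\epsilon^2)$. Apply (i) for $n+1$ complex values of $\epsilon$
such that $1+\epsilon N(y_0)$ is invertible. By interpolation, every coefficient of this polynomial
is regular at $y_0$, and commutes with evaluation if $y_0$ is constant. This gives the first part of
(ii). Taking $y_0=0$ and $\epsilon=y$ gives the second.
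\end{proof}

Let $\cS$ be the additive subgroup of $\F(y)$ generated by the scalar cocycles
\[
\gamma(f,h)=\frac{\delta_1f\,\delta_2h-\delta_2f\,\delta_1h}{fh},\qquad f,h\in\F(y)^*.
\]
For constant $y_0$, powers of $y-y_0$ do not contribute to $\delta f/f$. Therefore \emph{the elements
of $\cS$ have no poles at constant points, nor at $y=\infty$}.

\begin{lemma}\label{Lem:split}
There is a map $\sigma:\GL_n(\F(y))\to\F(y)/\cS$ such that
\be
\sigma(XY)=\sigma(X)+\sigma(Y)+\gamma(X,Y).
\label{B6}\ee
It vanishes on constant matrices and sends $\GL_n(\F)$ into the image of $\F$. For isospectral $L$ one
has $\sigma(L)=-\omega(L)$ modulo $\cS$.
\end{lemma}

\begin{proof}
The embedding $X\mapsto\diag(X,\det X^{-1},1)$ changes $\gamma$ by an element of $\cS$, so we may work
with $\SL_m$, $m\geq3$. Over any field, this group is generated by the elementary matrices $e_{ij}(t)$
with the following defining relations \cite[\S6]{St}, \cite[\S10]{Mi}:
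\[
e_{ij}(t)e_{ij}(t')=e_{ij}(t+t'),\qquad[e_{ij}(t),e_{jk}(t')]=e_{ik}(tt')\quad(i\neq k),
\]
\[
[e_{ij}(t),e_{kl}(t')]=1\quad(j\neq k,\ i\neq l),\qquad d_{ij}(t)d_{ij}(t')=d_{ij}(tt')\quad(tt'\neq0).
\]
Here the brackets are group commutators, $d_{ij}(t)=w_{ij}(t)w_{ij}(-1)$ and
$w_{ij}(t)=e_{ij}(t)e_{ji}(-t^{-1})e_{ij}(t)$.

The lifts $\hat e_{ij}(t)$ satisfy the first three relations. Indeed, each of these takes place in the
unipotent triangular group of some ordering of the basis, on which $\gamma=0$. The cocycle also
vanishes on matrices that are rational functions over $\C$ of a single element $t$. So the word defining
$d_{ij}(t)$ lifts to $(d_{ij}(t),0)$. Since $\gamma(d_{ij}(t),d_{ij}(t'))=2\gamma(t,t')$, the last
relation holds modulo $\cS$.

The lifts thus define a homomorphic section $X\mapsto(X,\sigma(X))$ modulo $\cS$, which is \eqref{B6}.
The next two assertions follow by factorizing a matrix into elementary ones over the field of
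constants, or over $\F$. The last one follows from \eqref{B3} with $U=V$.
\end{proof}

\begin{lemma}\label{Lem:two}
{\rm(i)} Let $L_0,L_1\in\GL_n(\F)$ satisfy $\delta L_j=\alpha L_j-L_j\beta$ with the same $\alpha,\beta$
over $\F$, and let $\det(\lambda+yL_0+zL_1)$ have constant coefficients. Then
\[
\chi(L_0;\alpha,\beta)=\chi(L_1;\alpha,\beta).
\]
{\rm(ii)} Let $J,J'$ be isospectral matrices over $\F$, and let $\det(\lambda+y(J-J')+zJJ')$ have
constant coefficients. Then $X=1+yJ$ and $Y=1-yJ'$ satisfy
\be
\omega(XY)=\omega(X)+\omega(Y)-\gamma(X,Y).
\label{B7}\ee
\end{lemma}

\begin{proof}
(i) Put $L=L_0+yL_1$ and $\chi(y)=\chi(L;\alpha,\beta)$. By Lemma \ref{Lem:reg}, applied in the variables
$y$ and $1/y$, this function is regular at $0$ and $\infty$, and its values there are the two quantities
to be compared. Its poles can lie only at zeros of $\det L$, which are constant.

The matrix $L_0^{-1}L_1$ is isospectral, so it equals $VD_0V^{-1}$ with $V\in\GL_n(\F)$ and $D_0$
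constant. Thus $L=U(1+yD_0)V^{-1}$ with $U=L_0V$. Lemma \ref{Lem:split} and \eqref{B3} give
\[
-\omega(L)\equiv\sigma(U)-\sigma(V)-W(L;\delta U\,U^{-1},\delta V\,V^{-1})\pmod\cS.
\]
By \eqref{B1}, the last $W$ differs from $W(L;\alpha,\beta)$ by an element of $\F$. Hence
$\chi(y)\in\F+\cS$, so it has no poles at constant points either. It is therefore independent of $y$.

(ii) The matrices $X$, $Y$ and $XY=1+y(J-J')-y^2JJ'$ are isospectral. By Lemma \ref{Lem:split}, the
difference of the two sides of \eqref{B7} belongs to $\cS$. It has no poles at constant points or at
infinity. At the other points $X$ and $Y$ are invertible, and Lemma \ref{Lem:reg} excludes poles. So
the difference is independent of $y$, and it vanishes at $y=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:key}]
By rescaling $l$ we may assume that $\vp$ is monic. There are five cases.

\emph{Case} (A), $\vp=1$. Here $\delta(J'-J)=0$. By Lemma \ref{Lem:reg}(ii), the function
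\[
\Omega\bigl(J+y(J'-J)\bigr)=y\,\Omega\bigl(J'-J+y^{-1}J\bigr)
\]
has no finite poles. It has none at infinity, because $\Omega(J'-J)=0$. Its values at $y=0$ and $y=1$,
namely $-l\wedge u$ and $-l\wedge u'$, are therefore equal.

\emph{Case} (A), $\vp=z+t$. Apply Lemma \ref{Lem:two}(i) to $L_0=J+t$ and $L_1=J'+t$, with
$\alpha=-\half l$ and $\beta=\half l$, and use \eqref{B2}.

\emph{Case} (B), $\vp=1$. We have $\gamma(X,Y)=O(y^2)$ in \eqref{B7}. By Lemma \ref{Lem:reg}(ii), the
terms linear in $y$ give $\Omega(J-J')=\Omega(J)-\Omega(J')$. The left-hand side is zero, and the
right-hand side is $l\wedge u'-l\wedge u$.

\emph{Case} (B), $\vp=z^2$. Now $\delta(J^{-1})=\delta(J'^{-1})=l$, and
\[
J\bigl(\lambda+y(J^{-1}-J'^{-1})+zJ^{-1}J'^{-1}\bigr)J'=z-y(J-J')+\lambda JJ'.
\]
Thus the preceding case applies to $J^{-1},J'^{-1}$ and $-l$, with the same $u,u'$.

\emph{Case} (B), $\vp=z^2-t^2$, $t\in\C^*$. Put $X=J+t$, $Y=J'-t$, $\alpha=-Jl$, $\mu=-tl$ and
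$\beta=lJ'$. Then $\delta X=\alpha X-X\mu$ and $\delta Y=\mu Y-Y\beta$. Constant scalar factors affect
neither $\omega$ nor $\gamma$, so evaluation at $y=1/t$ shows that \eqref{B7} holds for these $X,Y$.
Subtracting \eqref{B4} and using \eqref{B2}, we get
\be
\chi\bigl((J+t)(J'-t);\alpha,\beta\bigr)=\alpha\wedge u-\beta\wedge u'+t\,l\wedge(u-u').
\label{B8}\ee
The same holds with $-t$ in place of $t$, and $\alpha,\beta$ are unchanged. Lemma \ref{Lem:two}(i)
applies to the two matrices $(J\pm t)(J'\mp t)=JJ'-t^2\mp t(J-J')$, so the left-hand side of \eqref{B8}
is the same for both signs. Hence $l\wedge(u-u')=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} A.~Alekseev, Y.~Kosmann-Schwarzbach and E.~Meinrenken, \emph{Quasi-Poisson manifolds},
Canad. J. Math. {\bf 54} (2002) 3--29; arXiv:math/0006168

\bibitem{AMM} A.~Alekseev, A.~Malkin and E.~Meinrenken, \emph{Lie group valued moment maps},
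J. Differential Geom. {\bf 48} (1998) 445--495

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, Real Algebraic Geometry, Springer, 1998

\bibitem{Bol} A.V.~Bolsinov, \emph{Compatible Poisson brackets on Lie algebras and completeness of
families of functions in involution}, Math. USSR Izv. {\bf 38} (1992) 69--90

\bibitem{CM} L.~Chekhov and M.~Mazzocco, \emph{On a Poisson space of bilinear forms with a Poisson Lie
action}, arXiv:1404.0988

\bibitem{FeBH} L.~Feh\'er, \emph{Bi-Hamiltonian structure of a dynamical system introduced by Braden and
Hone}, Nonlinearity {\bf 32} (2019) 4377--4394; arXiv:1901.03558

\bibitem{Fe} L.~Feh\'er, \emph{Bi-Hamiltonian structure of Sutherland models coupled to two
$\mathfrak u(n)^*$-valued spins from Poisson reduction}, arXiv:2109.07391

\bibitem{FP1} L.~Feh\'er and B.G.~Pusztai, \emph{Spin Calogero models associated with Riemannian symmetric
spaces of negative curvature}, Nucl. Phys. B {\bf 751} (2006) 436--458; arXiv:math-ph/0604073

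\bibitem{FP2} L.~Feh\'er and B.G.~Pusztai, \emph{A class of Calogero type reductions of free motion on a
simple Lie group}, Lett. Math. Phys. {\bf 79} (2007) 263--277

\bibitem{GZ} I.M.~Gelfand and I.~Zakharevich, \emph{Webs, Lenard schemes, and the local geometry of
bi-Hamiltonian Toda and Lax structures}, Selecta Math. {\bf 6} (2000) 131--183

\bibitem{Gi} V.~Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. {\bf 109} (2001)
511--519

\bibitem{HS} R.A.~Horn and V.V.~Sergeichuk, \emph{Canonical forms for complex matrix congruence and
$*$congruence}, Linear Algebra Appl. {\bf 416} (2006) 1010--1032; arXiv:0709.2473

\bibitem{KLOZ1} S.~Kharchev, A.~Levin, M.~Olshanetsky and A.~Zotov, \emph{Calogero--Sutherland system with
two types interacting spins}, arXiv:1706.08793

\bibitem{KLOZ2} S.~Kharchev, A.~Levin, M.~Olshanetsky and A.~Zotov, \emph{Quasi-compact Higgs bundles and
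Calogero--Sutherland systems with two types of spins}, J. Math. Phys. {\bf 59} (2018) 103509

\bibitem{KP} I.M.~Krichever and D.H.~Phong, \emph{Symplectic forms in the theory of solitons},
arXiv:hep-th/9708170

\bibitem{LP} L.-C.~Li and S.~Parmentier, \emph{Nonlinear Poisson structures and $r$-matrices},
Commun. Math. Phys. {\bf 125} (1989) 545--563

\bibitem{M} F.~Magri, \emph{A simple model of the integrable Hamiltonian equation}, J. Math. Phys. {\bf 19}
(1978) 1156--1162

\bibitem{Mi} J.~Milnor, Introduction to Algebraic $K$-Theory, Princeton University Press, 1971

\bibitem{OR} J.-P.~Ortega and T.S.~Ratiu, Momentum Maps and Hamiltonian Reduction, Birkh\"auser, 2004

\bibitem{PY} D.I.~Panyushev and O.S.~Yakimova, \emph{Poisson-commutative subalgebras of $S(\mathfrak g)$
associated with involutions}, arXiv:1809.00350

\bibitem{Ra} E.M.~Rains, \emph{Birational morphisms and Poisson moduli spaces}, arXiv:1307.4032

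\bibitem{Res} N.~Reshetikhin, \emph{Spin Calogero--Moser models on symmetric spaces}, arXiv:1903.03685

\bibitem{St} R.~Steinberg, Lectures on Chevalley Groups, Yale University, 1968

\end{thebibliography}

\end{document}
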